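\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{Cocycle stability of random simplicial complexes at an arbitrary rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Is the fundamental group of a random $2$-complex sofic? Chapman and Peled gave a negative answer in the middle density range of the Linial--Meshulam model, conditional on a linear cocycle stability rate with Cheeger constant $\omega(n^{-3}p^{-1})$. They left open whether worse rates can be used.

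We show that every rate can. Asymptotically almost surely, if the complex is cocycle stable at all, then a finite index subgroup of its fundamental group has a non-sofic hyperbolic central extension by $\ZZ/2$. This follows from a theorem on all finitely presented Kazhdan groups $\Gamma$ with $H^2(\Gamma,\FF_2\Gamma)\neq0$. We also show that, under a hypothesis weaker than that of Chapman and Peled, the fundamental group itself has no non-trivial sofic quotient.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In the model $Y(n,p)$ of Linial and Meshulam \cite{LM}, one starts with the complete graph on $[n]$ and fills each triple of vertices with a triangle, independently with probability $p$. The first $\FF_2$-cohomology of $\cY\sim Y(n,p)$ disappears at $p=2\log n/n$, but the fundamental group survives much longer. Fix $0<\eps<1/2$ and consider the \emph{mid-range}
\begin{equation}\label{eq:range}
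(2+\eps)\frac{\log n}{n}\le p\le n^{-1/2-\eps}.
\end{equation}
Here $\pi_1(\cY)$ is asymptotically almost surely (a.a.s.) non-trivial and hyperbolic, by Babson, Hoffman and Kahle \cite{BHK}. It also has Kazhdan's property (T), by Hoffman, Kahle and Paquette \cite{HKP}.

Chapman and Lubotzky \cite{CL} call a complex \emph{cocycle stable} if every permutation valued $1$-cochain with a small coboundary is near a cocycle. The dependence between the two errors is the \emph{rate}. A linear rate amounts to positivity of the Cheeger constant $h_1(\cY,\Sym)$; see Section \ref{sec:prelim} for definitions. The main theorem of Chapman and Peled \cite[Theorem 1.1]{CP} concerns $p=n^{-1+\eta}$ with $0<\eta<1/2$. It states that if $h_1(\cY,\Sym)=\omega(n^{-3}p^{-1})$ a.a.s., then $\pi_1(\cY)$ is a.a.s.\ not sofic.

Since then, OpenAI has constructed a non-sofic group \cite{OA1} and a hyperbolic group that is not residually finite \cite{OA2}. Building on the latter, Sandhu and Thom \cite{ST} obtained non-sofic hyperbolic groups, including one with no non-trivial sofic quotient. Lee and Miasnikov \cite{LeM} found further examples among random graphical groups. These hyperbolic examples have links designed around linear algebra over finite fields, and the constructions do not address $Y(n,p)$. For that model, the theorem of Chapman and Peled is the strongest non-soficity result we know of. We improve it as follows.

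\begin{thm}\label{thm:main}
Let $p$ satisfy \eqref{eq:range} and let $\cY\sim Y(n,p)$. Then a.a.s.\ both of the following implications hold.
\begin{enumerate}
\item If $\cY$ is cocycle stable with some rate, for instance if $h_1(\cY,\Sym)>0$, then a finite index subgroup of $\pi_1(\cY)$ has a central extension by $\ZZ/2$ that is a non-sofic hyperbolic group.
\item If $\cY$ is cocycle stable with a rate $\rho$ satisfying
\[
\rho\big((6+\eps)n^{-3}p^{-1}\big)\le1-\eps,
\]
or if $h_1(\cY,\Sym)\ge(6+\eps)n^{-3}p^{-1}$, then $\pi_1(\cY)$ is an infinite hyperbolic group with no non-trivial sofic quotient.
\end{enumerate}
\end{thm}

Part (1) has no quantitative hypothesis: the rate may be arbitrarily bad and may depend on $\cY$. The price is a passage to finite index and a kernel of order two. Part (2) contains the theorem of Chapman and Peled. It has a wider range of $p$, a weaker hypothesis and a stronger conclusion, and it applies to every rate that does not depend on $n$. Both parts are statements about the sampled complex, so they apply even if stability holds only with probability bounded away from zero.

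\begin{rem}
Dogon \cite{Do} proved that flexible Hilbert--Schmidt stability of suitable Kazhdan groups, at any rate, forces a central extension to be non-hyperlinear. In \cite[Remark 1.2]{CP} the permutation analogue is left open, and it is noted that Dogon's groups are not known to be hyperbolic. Part (1) supplies the analogue, with a hyperbolic group as the output.
\end{rem}

We deduce part (1) from a deterministic theorem. The notion of stability in it (Definition \ref{def:stable}) is implied by flexible stability in permutations.

\begin{thm}\label{thm:general}
Let $\ell$ be a prime, and let $\Gamma$ be a finitely presented group with property {\rm(T)} and $H^2(\Gamma,\FF_\ell\Gamma)\ne0$. If $\Gamma$ is stable, then a finite index subgroup of $\Gamma$ has a non-sofic central extension by $\ZZ/\ell$.
\end{thm}

\begin{cor}\label{cor:aspherical}
If a non-trivial group with property {\rm(T)} and a finite aspherical presentation is stable, then a finite index subgroup of it has a non-sofic central extension by $\ZZ/2$.
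\end{cor}

The corollary applies to Gromov's random groups at densities between $1/3$ and $1/2$, with relator length divisible by three \cite{Ol,Zu,KK}. Property (T) cannot be omitted. Indeed, hyperbolic surface groups are stable \cite{LLM}, and their finite extensions are residually finite.

Earlier implications from permutation stability to non-soficity are due to Bowen and Burton \cite{BB} for $\mathrm{PSL}_d(\ZZ)$, $d\ge5$, and to Gohla and Thom \cite{GT} for certain $p$-adic lattices. The second of these is the closest to Theorem \ref{thm:general}. As explained in \cite{CDL}, it rests on a $2$-dimensional class that stays far from the coboundaries in all finite covers. Our classes have very small support, and we need no information on the finite quotients of $\Gamma$.

\begin{rem}
One would like to prove, with no hypothesis, that $\pi_1(\cY)$ a.a.s.\ has no non-trivial sofic quotient in the mid-range. We neither prove nor refute this, and both parts of Theorem \ref{thm:main} remain conditional. We also do not know whether the hypothesis of part (1) forces $\pi_1(\cY)$ itself to be non-sofic.
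\end{rem}

\subsection*{Proof ideas}

\subsubsection*{On sofic quotients}
Following \cite{CP}, we compare two complexes that differ by one random triangle. We choose a finite simple quotient for the smaller complex \emph{before} revealing that triangle. Almost every triple survives in this quotient, so the revealed one does too. A single finite quotient thus gives a cochain that violates one triangle and is at distance nearly $1$ from all cocycles. Residual finiteness is not needed.

\subsubsection*{On arbitrary rates}
To defeat an arbitrary rate, we need arbitrarily small defects over one fixed complex. We may assume that $\Gamma$ is sofic, hence residually finite. We push a finitely supported $2$-cocycle down to a cover with a large deck group $Q$. If the resulting central extension is sofic, it gives an almost action of $\Gamma$ with defect $O(1/|Q|)$. One may picture a cover branched over a bounded set.

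Stability embeds this almost action, almost equivariantly, in a true action. Using property (T), we alter the embedding slightly so that its equivariance errors occupy, in total, the size of boundedly many fibers over $Q$. On the other hand, arbitrarily many disjoint loops wind around the branching set. Along most of them there are few errors, and this forces the map to identify different sheets. Expansion of $Q$ spreads these identifications everywhere, which is impossible for a map so close to an injection.

\subsection*{Outline}
Section \ref{sec:prelim} contains definitions and a distance estimate for cocycles. Section \ref{sec:LM} establishes the properties of $Y(n,p)$ that we use. Section \ref{sec:one} proves part (2) of Theorem \ref{thm:main}. Section \ref{sec:any} proves Theorem \ref{thm:general} and its consequences.

\section{\textbf{Stability with permutation coefficients}}\label{sec:prelim}

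\subsection{Cochains}
We use the conventions of \cite{CL,CP}. Let $\cY$ be a finite, connected, pure $2$-complex. Let $\mu_1$ be the law of a uniform edge of a uniform triangle. For $\sigma\in\Sym(k)$ and $\tau\in\Sym(k')$ with $k\le k'$, put
\[
d_h(\sigma,\tau)=d_h(\tau,\sigma)=1-|\{i\le k:\sigma(i)=\tau(i)\}|/k'.
\]
A \emph{cochain} $\alpha$ maps the oriented edges to some $\Sym(k)$, with $\alpha(yx)=\alpha(xy)^{-1}$. It extends multiplicatively to paths, and we write $\alpha(xyz)=\alpha(xy)\alpha(yz)\alpha(zx)$. Its defect $\|\delta\alpha\|$ is the average of $d_h(\alpha(xyz),\Id)$ over the set $\cY(2)$ of triangles. The cochains of defect zero, of all degrees $k$, form the set $Z^1(\cY,\Sym)$ of \emph{cocycles}. The distance between cochains is $d_h(\alpha,\beta)=\mathbb E_{e\sim\mu_1}d_h(\alpha(e),\beta(e))$.

A \emph{rate} is a non-decreasing function $\rho\ge0$ with $\rho(t)\to0$ as $t\to0$. The complex is \emph{cocycle stable with rate $\rho$} if $d_h(\alpha,Z^1(\cY,\Sym))\le\rho(\|\delta\alpha\|)$ for all $\alpha$. The constant $h_1(\cY,\Sym)$ is the infimum of $\|\delta\alpha\|/d_h(\alpha,Z^1(\cY,\Sym))$ over non-cocycles. When it is positive, $\cY$ is cocycle stable with rate $t/h_1(\cY,\Sym)$.

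\subsection{Stability and soficity of groups}
Let $\Gamma=\langle S\mid R\rangle=F/N$ be a finite presentation, where $F$ is free on $S$. The group is \emph{sofic} if there is a sequence of finite $F$-sets in which the proportion of points fixed by a word $w$ tends to $1$ for $w\in N$ and to $0$ for $w\notin N$. The same definition applies to all finitely generated groups.

For a finite $F$-set $X$ and a map $\sigma\colon X\to W$ to another $F$-set, put
\begin{align*}
\df(X)&=|\{(x,r)\in X\times R: rx\ne x\}|,\\
B(\sigma)&=\{(x,s)\in X\times S:\sigma(sx)\ne s\sigma(x)\}.
\end{align*}
We view $(x,s)$ as an edge from $x$ to $sx$, and call the edges in $B(\sigma)$ \emph{bad}.

\begin{defn}\label{def:stable}
The group $\Gamma$ is \emph{stable} if for every $\theta>0$ there is $\eta>0$ with the following property. Every finite $F$-set $X$ with $\df(X)\le\eta|X|$ admits an injection $\sigma$ into a finite $\Gamma$-set with $|B(\sigma)|\le\theta|X|$.
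\end{defn}

We put no bound on the size of the target, so this is the very flexible stability of \cite{BL}. If $\cY$ is cocycle stable with some rate, then $\pi_1(\cY)$ is flexibly stable \cite[Part I, Theorem 1.3]{CL}, and hence stable. The next observation is essentially due to Glebsky and Rivera \cite{GR}.

\begin{lem}\label{lem:GR}
If $\Gamma$ is stable, then every element that survives in a sofic quotient of $\Gamma$ survives in a finite quotient.
\end{lem}

\begin{proof}
Let $w\in F$ represent the element, and let $X_k$ be $F$-sets witnessing the soficity of the quotient. Then $\df(X_k)=o(|X_k|)$. So there are injections $\sigma_k$ into finite $\Gamma$-sets with $o(|X_k|)$ bad edges. For large $k$, most $x\in X_k$ satisfy $w\sigma_k(x)=\sigma_k(wx)\ne\sigma_k(x)$.
\end{proof}

We use the standard description of cohomology with group ring coefficients; compare \cite[Section VIII.7]{Br}. Chains and cycles are always finite.

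\begin{fact}\label{fact:H2}
Let $\cX$ be a finite connected $2$-complex with fundamental group $\Gamma$. Then $H^2(\Gamma,\FF_\ell\Gamma)\neq0$ if and only if the universal cover carries a finitely supported $\FF_\ell$-valued $2$-cochain that vanishes on all $2$-cycles over $\FF_\ell$ and is not the coboundary of a finitely supported $1$-cochain.
\end{fact}

Indeed, the chain complex of the universal cover begins a free resolution of $\FF_\ell$, and equivariant maps from its terms to $\FF_\ell\Gamma$ correspond to finitely supported cochains.

\subsection{Local spectral expansion and simple quotients}
Let $0\le\lambda<1/2$. We call $\cY$ a \emph{$\lambda$-local spectral expander} if the random walk on every vertex link has second eigenvalue at most $\lambda$. Coverings preserve links. So, by Oppenheim's trickling down theorem \cite{Op}, the $\mu_1$-weighted walk on every connected finite cover of $\cY$ has second eigenvalue at most $\lambda/(1-\lambda)\le2\lambda$.

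A surjection from $\pi_1(\cY)$ to a finite group $Q$ is represented by a $Q$-valued cocycle. We regard it as a permutation cocycle through the left regular action, and call it a \emph{regular cocycle} for $Q$. The proof below uses the diagonal argument of \cite{BL,CP}.

\begin{lem}\label{lem:far}
Let $\cY$ be a $\lambda$-local spectral expander, and let $\alpha$ be a regular cocycle for a finite simple quotient $Q$ of $\pi_1(\cY)$.
\begin{enumerate}
\item If $\beta$ is a cocycle and some closed path $\gamma$ has $\alpha(\gamma)\ne\Id$ and $\beta(\gamma)=\Id$, then $d_h(\alpha,\beta)\ge1-|Q|^{-1}-2\lambda$.
\item Suppose that the $1$-skeleton is the complete graph on $[n]$, and that $\mu_1$ is within $\theta$ of uniform in total variation. Then the proportion of all triples $xyz$ with $\alpha(xyz)=\Id$ is at most $\frac n{n-2}(|Q|^{-1}+2\lambda+\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
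(1) Identify $Q$ with $[|Q|]$, let $\beta$ have degree $k$, and put $m=\min(k,|Q|)$. The product cocycle $\alpha\times\beta$ defines a cover with vertex set $\cY(0)\times Q\times[k]$. Let $D$ be the set of vertices $(x,i,i)$ with $i\le m$.

Fix a vertex $x$. The closed paths at $x$ on which $\beta$ is trivial are mapped by $\alpha$ to a non-trivial normal subgroup of $Q$, hence onto $Q$. Thus every component of the cover is a union of sets $\{x\}\times Q\times\{j\}$. Each such set meets $D$ at most once, so $D$ has stationary measure at most $|Q|^{-1}$ in every component.

By the spectral bound, a step of the stationary walk, conditioned to start in $D$, stays in $D$ with probability at most $|Q|^{-1}+2\lambda$. This probability equals
\[
\mathbb E_{e\sim\mu_1}\frac{|\{i\le m:\alpha(e)i=\beta(e)i\}|}{m}\ \ge\ 1-d_h(\alpha,\beta).
\]

(2) Fix $x$ and put $\beta(yz)=\alpha(yx)\alpha(xz)$, where $\alpha(xx)=\Id$. This cocycle is trivial on every closed path. It agrees with $\alpha$ on $yz$ whenever $\alpha(xyz)=\Id$. By (1), there are at most $(|Q|^{-1}+2\lambda+\theta)\binom n2$ such edges $yz$. Now sum over $x$.
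\end{proof}

\section{\textbf{Typical structure in the mid-range}}\label{sec:LM}

Throughout this section, $p$ satisfies \eqref{eq:range} and $\cY\sim Y(n,p)$.

\begin{fact}\label{fact:basic}
A.a.s., $\cY$ is a pure $o(1)$-local spectral expander and $\pi_1(\cY)$ has property {\rm(T)}. Moreover, $|\cY(2)|=(1+o(1))pn^3/6$, and $\mu_1$ is within $o(1)$ of uniform in total variation.
\end{fact}

The links are distributed as $G(n-1,p)$, and in this range they are a.a.s.\ all connected. The first sentence is then \cite[Theorem 1.1]{HKP}, together with a union bound and \.Zuk's criterion \cite{Zu}. The second follows from Markov's inequality, since the degree of each edge differs from $(n-2)p$ by at most $\sqrt{np}$ in expectation.

\begin{fact}[{\cite[Theorem 1.8 and Lemma 3.12]{BHK}}]\label{fact:BHK}
There is an integer $L=L(\eps)\ge1$ such that, for every fixed $m$, a.a.s.\ the following hold.
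\begin{enumerate}
\item Every null-homotopic closed path of length $k$ in $\cY$ has a filling with at most $Lk$ triangles. In particular, $\pi_1(\cY)$ is hyperbolic.
\item Every connected subcomplex with at most $m$ triangles is homotopy equivalent to a wedge of circles, $2$-spheres and real projective planes.
\end{enumerate}
\end{fact}

The cited results require that a subcomplex with $v$ vertices and a bounded number $f$ of triangles has $v\ge(\frac12+\eps)f$. This holds a.a.s.\ by a first moment count.

The next lemma is a weak form of a result of Meshulam \cite{Me}. We prove it in order to cover the whole range \eqref{eq:range}.

\begin{lem}\label{lem:small}
For fixed $K$, a.a.s.\ $\pi_1(\cY)$ has no non-trivial quotient of order at most $K$.
\end{lem}

\begin{proof}
We may assume that the conclusions of Fact \ref{fact:basic} hold. If such a quotient exists, then so does a simple one. By Lemma \ref{lem:far}(2), its regular cocycle is non-trivial on at least a third of all triples. There are at most $K(K!)^{n^2}$ cochains of degree at most $K$ on the complete graph. Each one that is non-trivial on a third of the triples is a cocycle with probability at most $\exp(-\frac p3\binom n3)$. Since $np\to\infty$, a union bound finishes the proof.
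\end{proof}

We now verify the cohomological hypothesis of Theorem \ref{thm:general}. Costa and Farber \cite{CF} showed that $\pi_1(\cY)$ has cohomological dimension two when $p\ll n^{-3/5}$, and has $2$-torsion when $p\gg n^{-3/5}$. The following argument covers both regimes.

\begin{prop}\label{prop:H2}
A.a.s., $\Gamma=\pi_1(\cY)$ satisfies $H^2(\Gamma,\FF_2\Gamma)\ne0$.
\end{prop}

\begin{proof}
\emph{Step 1: the $2$-cycles of the universal cover $\widetilde\cY$ are generated by small spheres.}
By Fact \ref{fact:BHK}(1), the $1$-skeleton of $\widetilde\cY$ is hyperbolic with a constant depending only on $L$ \cite[III.H.2.9]{BH}. Hence there is an integer $d=d(L)\ge1$ such that the Rips complex $\mathcal P\supseteq\widetilde\cY$, whose simplices are the vertex sets of diameter at most $d$, is contractible \cite[III.$\Gamma$.3.23]{BH}. Put $m=12dL$.

Extend the identity of $\widetilde\cY$ to a cellular map $\psi$ from the $2$-skeleton of $\mathcal P$ to $\widetilde\cY$. Do this by sending edges to geodesics, and triangles to fillings with at most $3dL$ triangles. A $2$-cycle $z$ of $\widetilde\cY$ over $\FF_2$ is a sum of boundaries of $3$-simplices of $\mathcal P$. Therefore $z=\psi(z)$ is a sum of cycles represented by maps $S^2\to\widetilde\cY$, each using at most $m$ triangles.

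\emph{Step 2: locating the small spheres.}
Call a triangle of $\cY$ \emph{exceptional} if it belongs to the support of a $2$-cycle of $\cY$, over $\FF_2$ or over $\mathbb Q$, that has at most $m$ triangles. We claim that all $2$-cycles of $\widetilde\cY$ over $\FF_2$ are supported on lifts of exceptional triangles.

A sphere from Step 1 projects into a subcomplex $\cX\subseteq\cY$ consisting of the complete graph and at most $m$ triangles. It factors through the universal cover $\widetilde\cX$. Let $\cX_0$ be obtained from $\cX$ by deleting the non-exceptional triangles. It suffices to show that every $2$-cycle $z$ of $\widetilde\cX$ over $\FF_2$ lies over $\cX_0$.

The complexes $\cX$ and $\cX_0$ have the same $2$-cycles over $\mathbb Q$ and over $\FF_2$. So their wedge decompositions from Fact \ref{fact:BHK}(2) have the same number $s$ of spheres and the same number $t$ of projective planes.

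The group $\pi_1(\cX)$ is virtually free. Hence there is a connected finite cover $\cX'$ of $\cX$, with torsion-free fundamental group, into which the support of $z$ injects. Let $k$ be its degree, and let $\cX_0'$ be the preimage of $\cX_0$. In a $k$-fold cover of a wedge, the preimage of each projective plane has at least $k/2$ components. Each component contributes one to $b_2$ over $\FF_2$, and in the torsion-free case there are exactly $k/2$ of them. Thus
\[
b_2(\cX';\FF_2)=k(s+t/2)\le b_2(\cX_0';\FF_2).
\]
Both complexes are $2$-dimensional, so every $2$-cycle of $\cX'$ over $\FF_2$ lies in $\cX_0'$. Applying this to the image of $z$ proves the claim.

\emph{Step 3: counting.}
An exceptional triangle lies in a non-zero cycle of inclusion-minimal support, with $f\le m$ triangles, $e$ edges and $v\ge4$ vertices. This support is connected and has $b_2=1$ over the relevant field, so $v-e+f\le2$. Each of its edges lies in at least two of its triangles, so $2e\le3f$. Hence $f\ge2v-4$, and
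\[
n^vp^f\le n^2(np^2)^{v-2}=o(n^2).
\]
There are boundedly many isomorphism types of such supports. So a.a.s.\ there are at most $n^2$ exceptional triangles.

The triangles that lie in no $\FF_2$-cycle of $\cY$ have linearly independent boundaries, so there are at most $\binom n2$ of them. Since $|\cY(2)|/n^2\to\infty$, some non-exceptional triangle $\Delta$ lies in an $\FF_2$-cycle of $\cY$.

\emph{Step 4: the class.}
Let $c$ be the indicator of one lift of $\Delta$ to $\widetilde\cY$. By Step 2, $c$ vanishes on all $2$-cycles. Suppose that $c$ is the coboundary of a finitely supported cochain. Summing over the fibers of $\widetilde\cY\to\cY$ shows that the indicator of $\Delta$ is a coboundary in $\cY$. This is impossible, since $\Delta$ lies in a cycle. Now apply Fact \ref{fact:H2}.
\end{proof}

\section{\textbf{One violated triangle: Sofic quotients}}\label{sec:one}

\begin{prop}\label{prop:one}
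Let $p$ satisfy \eqref{eq:range}, let $\cY\sim Y(n,p)$, and fix $\theta>0$. A.a.s., if $\pi_1(\cY)$ has a non-trivial finite quotient, then some cochain $\alpha$ satisfies
\[
\|\delta\alpha\|=\frac1{|\cY(2)|}\qquad\text{and}\qquad d_h(\alpha,Z^1(\cY,\Sym))>1-\theta.
\]
\end{prop}

\begin{proof}
Fix an integer $K>2/\theta$. Delete a uniformly random triangle $\Delta$ from $\cY$, and call the result $\cY^-$. Given their numbers of triangles, both complexes are uniformly distributed. So the total variation distance between their laws is at most that between the binomial variable $|\cY(2)|$ and its shift by one, which is $o(1)$. Hence $\cY^-$ a.a.s.\ satisfies the conclusions of Fact \ref{fact:basic} and Lemma \ref{lem:small}. Condition on such a $\cY^-$. Then $\Delta$ is uniform among the triples missing from $\cY^-$, and these are a $1-o(1)$ proportion of all triples.

If $\pi_1(\cY^-)$ has no non-trivial finite quotient, then neither does its quotient $\pi_1(\cY)$, and there is nothing to prove. Otherwise choose, as a function of $\cY^-$ alone, a finite simple quotient $Q$ and a regular cocycle $\alpha$ for it. We have $|Q|>K$. By Lemma \ref{lem:far}(2), $\alpha(\Delta)\neq\Id$ with conditional probability at least $1-1/K-o(1)$.

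On this event $\alpha(\Delta)$ has no fixed points, so $\alpha$ has defect $1/|\cY(2)|$ on $\cY$. Every cocycle $\beta$ of $\cY$ is a cocycle of $\cY^-$ with $\beta(\Delta)=\Id$. By Lemma \ref{lem:far}(1), $d_h(\alpha,\beta)\ge1-1/K-o(1)$ in $\cY^-$, uniformly in $\beta$. The same holds in $\cY$, because the two edge measures differ by at most $1/|\cY(2)|$ in total variation.

The proposition therefore fails with probability at most $1/K+o(1)$, and $K$ is arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
A.a.s., $1/|\cY(2)|\le(6+\eps)n^{-3}p^{-1}$ and Proposition \ref{prop:one} holds with $\theta=\eps$. The hypothesis on $\rho$ then excludes the cochain in that proposition. So $\pi_1(\cY)$ has no non-trivial finite quotient. It is stable, so by Lemma \ref{lem:GR} it has no non-trivial sofic quotient. It is hyperbolic by Fact \ref{fact:BHK}, and infinite by Proposition \ref{prop:H2}.

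For the version with $h_1$, choose $0<\eps'<\eps$ with $(6+\eps')/(6+\eps)\le1-\eps'$. Apply the case just proved to $\eps'$ and the rate $\rho(t)=t/h_1(\cY,\Sym)$.
\end{proof}

\section{\textbf{Arbitrary rates: Non-sofic central extensions}}\label{sec:any}

In this section $\Gamma=\langle S\mid R\rangle=F/N$ is a finitely presented group with property (T).

\subsection{Correcting almost equivariant maps}
The smoothing and rounding in the next proof follow Kun \cite{Ku}. Kun and Thom \cite{KT} applied this method to graphs of almost equivariant maps. We need a version whose final error is linear in the defect.

\begin{lem}\label{lem:correct}
There is $C\ge1$, depending only on the presentation, with the following property. Let $X$ be a finite $F$-set, let $W$ be a finite $\Gamma$-set with a fixed point $*$, and let $\sigma\colon X\to W$ be any map. Then there is $\tau\colon X\to W$ with
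\[
|B(\tau)|\le C\,\df(X)\qquad\text{and}\qquad|\{x:\tau(x)\ne\sigma(x)\}|\le C|B(\sigma)|.
\]
\end{lem}

\begin{proof}
Put $D=\df(X)$ and $b=|B(\sigma)|$. We find an integer $j$, depending only on the presentation, such that whenever $b>j^2D$ one can change $O(b)$ values of $\sigma$ and leave at most $b/2$ bad edges. Iterating this proves the lemma, since the numbers of changes are bounded by a geometric series. Implicit constants below depend only on the presentation, and not on $j$.

\emph{Smoothing.} In $\mathbb RF$, put
\[
\cL=\frac1{4|S|}\sum_{s\in S}(1-s)^*(1-s),\qquad M=1-\cL.
\]
Then $M$ is a symmetric probability measure on $F$. Both elements act on $\ell^2(X\times W)$, taken with counting measure and the diagonal action, and there $0\le\cL\le1$. Write
\[
\cE(g)=\langle\cL g,g\rangle=\frac1{4|S|}\sum_{\omega\in X\times W}\sum_{s\in S}(g(s\omega)-g(\omega))^2.
\]
By Ozawa's characterization of property (T) \cite{Oz}, there is $0<\kappa<1$ such that $\cL^2-\kappa\cL$ is a finite sum of hermitian squares in $\mathbb R\Gamma$. Lifting this identity to $\mathbb RF$ gives
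\[
\cL^2-\kappa\cL=\sum_i\xi_i^*\xi_i+\zeta,
\]
where $\zeta$ is a fixed linear combination of elements $u(r-1)v$ with $u,v\in F$ and $r\in R$.

Call $g\colon X\times W\to[0,1]$ \emph{stochastic} if $\sum_yg(x,y)=1$ for all $x$. The actions of $F$ and $M$ preserve this property. Each $r\in R$ acts trivially on $W$ and moves at most $D$ points of $X$. So for stochastic $g$ we have $\|u(r-1)vg\|_1\le2D$, and hence $|\langle\zeta g,g\rangle|=O(D)$. Consequently,
\begin{equation}\label{eq:decay}
\cE(Mg)\le\langle(\cL-\cL^2)g,g\rangle\le(1-\kappa)\cE(g)+O(D).
\end{equation}
We also have $\|Mg-g\|_2^2=\langle\cL^2g,g\rangle\le\cE(g)$.

Let $f$ be the indicator of the graph of $\sigma$. It is stochastic, and it changes value along exactly $2b$ edges of $X\times W$. By \eqref{eq:decay}, $\cE(M^if)\le(1-\kappa)^ib+O(D)$ for all $i$. Put $g=M^jf$. Then
\[
\|g-f\|_2\le\sum_{i<j}\cE(M^if)^{1/2}=O(\sqrt b+j\sqrt D).
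\]
Thus, if $b>j^2D$,
\begin{equation}\label{eq:smooth}
\|g-f\|_2^2=O(b),\qquad \cE(g)=O\big(((1-\kappa)^j+j^{-2})b\big).
\end{equation}

\emph{Rounding.} Choose $t$ uniformly in $[\frac12,\frac34]$. Let $\sigma_t(x)$ be the unique $y$ with $g(x,y)>t$ if there is one, and let it be $*$ otherwise. If $\sigma_t(x)\ne\sigma(x)$, then $g(x,\sigma(x))\le\frac34$. So $\sigma_t$ and $\sigma$ differ in at most $16\|g-f\|_2^2=O(b)$ places.

Call an edge of $X\times W$ \emph{cut} if exactly one of its endpoints has $g>t$. Suppose that no edge over $(x,s)$ is cut. Then $g(x,y)>t$ if and only if $g(sx,sy)>t$. Since $*$ is fixed, this gives $\sigma_t(sx)=s\sigma_t(x)$. Hence $|B(\sigma_t)|$ is at most the number of cut edges.

Let $T$ be the set of edges that are cut for some $t\in[\frac12,\frac34]$. Along an edge of $T$, either $f$ changes value, or $|g-f|\ge\frac14$ at an endpoint. So $|T|\le2b+32|S|\,\|g-f\|_2^2=O(b)$. By the Cauchy--Schwarz inequality,
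\[
\mathbb E_t|B(\sigma_t)|\le4\sum_{(\omega,s)\in T}|g(s\omega)-g(\omega)|=O\big(\sqrt{b\,\cE(g)}\big).
\]
By \eqref{eq:smooth}, this is at most $b/2$ once $j$ is a large enough constant. Some $\sigma_t$ is then the required modification.
\end{proof}

\subsection{Disjoint loops with non-zero monodromy}
Consider the Cayley graph of $\Gamma$, with edges $(g,s)$ from $g$ to $sg$. A vertex $g$ and a word $w\in F$, read from right to left, determine a path $(g,w)$ from $g$ to $wg$. For an $\FF_\ell$-valued $1$-cochain $a$, let $a(g,w)$ be its signed sum along this path.

\begin{lem}\label{lem:loops}
If $H^2(\Gamma,\FF_\ell\Gamma)\ne0$, then there is an $\FF_\ell$-valued $1$-cochain $a$ on the Cayley graph such that:
\begin{enumerate}
\item for every $w\in N$, the function $g\mapsto a(g,w)$ has finite support;
\item there are infinitely many pairwise vertex-disjoint simple closed paths $(g_i,w_i)$ with $a(g_i,w_i)=1$.
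\end{enumerate}
\end{lem}

\begin{proof}
Apply Fact \ref{fact:H2} to the presentation complex, and let $c$ be the resulting cochain. It vanishes on the kernel of the boundary map, so $c=\delta a$ for some $1$-cochain $a$. For $w\in N$, the closed paths $(g,w)$ bound the translates of one finite $2$-chain. Only finitely many of these translates meet the support of $c$. This proves (1).

Suppose that $a$ sums to zero on all simple closed paths that avoid some finite vertex set. Then, away from that set, $a$ agrees with the coboundary of a $0$-cochain. Subtracting this coboundary leaves a finitely supported $1$-cochain with coboundary $c$, which is impossible. So we can successively choose infinitely many disjoint simple closed paths with non-zero sum. Infinitely many of them have the same sum, and rescaling $a$ makes it $1$.
\end{proof}

\subsection{Proving Theorem \ref{thm:general}}
If $\Gamma$ is not sofic, take the extension $\Gamma\times\ZZ/\ell$. Otherwise $\Gamma$ is residually finite by Lemma \ref{lem:GR}, and we assume this from now on.

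\subsubsection*{The constants}
Take $C$ from Lemma \ref{lem:correct}, and take $a$ and $(g_i,w_i)$ from Lemma \ref{lem:loops}. Put
\[
c_0=|\{(g,r)\in\Gamma\times R:a(g,r)\ne0\}|,\qquad C_1=2Cc_0.
\]
Then $1\le c_0<\infty$. By property (T), the finite quotients of $\Gamma$ are expanders. That is, there is $h>0$ such that in every finite quotient $Q$, each set $A$ with $|A|\le|Q|/2$ has at least $h|A|$ boundary edges. Let $\eta$ correspond to $\theta=1/(10C)$ in Definition \ref{def:stable}. Fix an integer
\begin{equation}\label{eq:K}
K>\max\{2c_0/\eta,\ 2C_1+4C_1/h\}.
\end{equation}

\subsubsection*{The extension}
Let $V\subseteq\Gamma$ consist of the vertices of the paths $(g_i,w_i)$ and the supports of the functions $a(\cdot,w_i)$, for $i\le K$. This set is finite. Choose a finite quotient $\phi\colon\Gamma\to Q$ that is injective on $V$. The elements $q_i=\phi(g_i)$ are distinct, so $|Q|\ge K$. Let $\Lambda=\ker\phi$, and let $F_Q$ be its preimage in $F$.

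For $q\in Q$, define a homomorphism
\[
\chi_q\colon N\to\FF_\ell,\qquad \chi_q(w)=\sum_{g\in\phi^{-1}(q)}a(g,w).
\]
For $u\in F$ and $w\in N$ we have $a(g,u^{-1}wu)=a(ug,w)$. Together with the choice of $\phi$, this gives
\begin{equation}\label{eq:chi}
\chi_q(u^{-1}wu)=\chi_{uq}(w),\qquad\chi_{q_i}(w_i)=1\quad(i\le K).
\end{equation}
So every $\chi_q$ is onto. Moreover $\chi_1$, indexed by the identity of $Q$, is invariant under conjugation by $F_Q$. Hence
\[
\widetilde\Lambda=F_Q/\ker\chi_1
\]
is a central extension of $\Lambda$ by $\ZZ/\ell$. We show that it is not sofic.

\subsubsection*{An almost action}
Suppose that finite $F_Q$-sets $\Omega_k$ witness the soficity of $\widetilde\Lambda$. From now on $Q$ is fixed, and $o(\cdot)$ refers to $k\to\infty$. Let $X=F\times_{F_Q}\Omega_k$ be the induced $F$-set. It maps equivariantly onto $Q$, with fibers $X_q$ of size $m=|\Omega_k|$.

If $u\in F$ maps to $q$, then a word $w\in N$ acts on $X_q$ as $u^{-1}wu$ acts on $\Omega_k$. So by \eqref{eq:chi}, for every fixed $w\in N$,
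\begin{equation}\label{eq:fix}
|\{x\in X_q:wx=x\}|=\begin{cases}m-o(m)&\text{if }\chi_q(w)=0,\\ o(m)&\text{otherwise.}\end{cases}
\end{equation}
At most $c_0$ pairs $(q,r)\in Q\times R$ have $\chi_q(r)\neq0$. Thus, for large $k$,
\[
\df(X)\le2c_0m\le\eta|X|.
\]
Stability gives an injection $\sigma$ of $X$ into a finite $\Gamma$-set $W$ with $|B(\sigma)|\le|X|/(10C)$. Add a fixed point to $W$ and apply Lemma \ref{lem:correct}. We obtain a map $\tau\colon X\to W$ that differs from $\sigma$ in at most $|X|/10$ places and has at most $C_1m$ bad edges. Let $b(q,s)$ be the proportion of $x\in X_q$ for which $(x,s)\in B(\tau)$. Then
\begin{equation}\label{eq:budget}
\sum_{q\in Q}\sum_{s\in S}b(q,s)\le C_1.
\end{equation}

\subsubsection*{Collisions}
For each $q$, fix $v_q\in N$ with $\chi_q(v_q)=1$, and put
\[
P(q)=\frac1m|\{x\in X_q:\tau(v_qx)=\tau(x)\}|.
\]
If $v\in N$ is another fixed word with $\chi_q(v)=1$, then $vx=v_qx$ for all but $o(m)$ points $x\in X_q$, by \eqref{eq:fix}. So, up to $o(1)$, we may compute $P(q)$ with any such $v$. We make three estimates.

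First, $P$ is small on average. The permutation of $X$ that acts as $v_q$ on each $X_q$ has $o(|X|)$ fixed points, by \eqref{eq:fix}. Since $\sigma$ is injective, any other point $x$ counted by $P$ has $\tau\ne\sigma$ at $x$ or at $v_qx$. Therefore
\begin{equation}\label{eq:mean}
\frac1{|Q|}\sum_qP(q)\le\frac15+o(1).
\end{equation}

Second, $P$ has bounded total variation. By \eqref{eq:chi}, we may compute $P(sq)$ with the word $sv_qs^{-1}$. Let $x\in X_q$, and suppose that neither $(x,s)$ nor $(v_qx,s)$ is bad for $\tau$. Then $\tau(sv_qx)=\tau(sx)$ if and only if $\tau(v_qx)=\tau(x)$. Hence $|P(sq)-P(q)|\le2b(q,s)+o(1)$, and \eqref{eq:budget} gives
\begin{equation}\label{eq:variation}
\sum_{q,s}|P(sq)-P(q)|\le2C_1+o(1).
\end{equation}

Third, $P$ is close to $1$ at most of the $q_i$. Compute $P(q_i)$ with the word $w_i$. If the path labelled $w_i$ from $x\in X_{q_i}$ contains no bad edge, then $\tau(w_ix)=w_i\tau(x)=\tau(x)$, because $W$ is a $\Gamma$-set. So $1-P(q_i)$ is at most $o(1)$ plus the sum of $b$ over the edges of the image of $(g_i,w_i)$ in $Q$. Since $\phi$ is injective on $V$, these images are disjoint simple closed paths. By \eqref{eq:budget},
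\begin{equation}\label{eq:peaks}
\sum_{i=1}^K(1-P(q_i))\le C_1+o(1).
\end{equation}

By \eqref{eq:mean}, for large $k$ and every $t\ge\frac12$, the set $\{P>t\}$ contains at most half of $Q$. Apply expansion to these sets and integrate over $t\in[\frac12,1]$. Using \eqref{eq:peaks} on the left and \eqref{eq:variation} on the right, we get
\begin{align*}
h\Big(\frac K2-C_1-o(1)\Big)&\le h\sum_q\max\Big(P(q)-\frac12,0\Big)\\
&\le\sum_{q,s}|P(sq)-P(q)|\le2C_1+o(1).
\end{align*}
Letting $k\to\infty$ gives $K\le2C_1+4C_1/h$, contrary to \eqref{eq:K}. Hence $\widetilde\Lambda$ is not sofic. \qed

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Facts \ref{fact:basic} and \ref{fact:BHK} and Proposition \ref{prop:H2}, a.a.s.\ $\Gamma=\pi_1(\cY)$ is a hyperbolic group with property (T) and $H^2(\Gamma,\FF_2\Gamma)\ne0$. If $\cY$ is cocycle stable, then $\Gamma$ is stable, and Theorem \ref{thm:general} gives the required non-sofic extension. This extension is quasi-isometric to $\Gamma$, so it is hyperbolic.
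\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aspherical}]
The group $\Gamma$ in question is torsion-free and non-trivial, hence infinite. It has one end by property (T). Thus $H^0(\Gamma,\FF_2\Gamma)=H^1(\Gamma,\FF_2\Gamma)=0$. The presentation gives a resolution of $\FF_2$ of length two by finitely generated free $\FF_2\Gamma$-modules. If $H^2(\Gamma,\FF_2\Gamma)$ also vanished, the dual complex would be exact, hence split. Dualizing back would give $\FF_2=0$. So Theorem \ref{thm:general} applies with $\ell=2$.
\end{proof}

\end{document}
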